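\documentclass[11pt]{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{When power sums generate a prime ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We study the ideal generated by $c$ power sums in $n$ complex
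  variables. It is known that the generators always form a regular
  sequence when $n \geq 2c-1$, and that the ideal is always prime when
  $n \geq 2c+1$. For every $c$ and every choice of exponents, we decide
  both properties in the boundary cases $n=2c-2$ and $n=2c$
  respectively. We do the same for reducedness and normality. The
  answers are expressed through a numerical semigroup attached to the
  exponents. In four variables, they solve a problem of Conca, Singh
  and Soundararajan and answer a question of Kumar.
\end{abstract}

\maketitle

\section{Introduction}

Let $R=\CC[x_1,x_2,\dots,x_n]$ have its standard grading, and let
$p_a=x_1^a+x_2^a+\dots+x_n^a$ be the power sum of degree $a$. Given a
set $A=\{a_1<a_2<\dots<a_c\}$ of positive integers, we write $I_n(A)$
for the ideal $(p_{a_1},p_{a_2},\dots,p_{a_c})$. One would like to read
off from $A$ whether these generators form a regular sequence, and
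whether $I_n(A)$ is prime.

The first question was raised for $c=n$ by Conca, Krattenthaler and
Watanabe \cite{CKW}; see also \cite{Chen,MSW}. Kumar and Martino
\cite{KM} took up both questions for $c<n$. Later, Conca, Singh and
Soundararajan \cite{CSS} proved that the exponents play no role when
there are enough variables. The sequence is regular for $n\geq 2c-1$,
the ideal is radical for $n\geq 2c$, and the quotient is a normal
domain for $n\geq 2c+1$. They also showed that none of these bounds can
be lowered.

With one variable fewer, the answers depend on the arithmetic of $A$,
and our two questions have been open even for $n=4$. For two power sums
in four variables, \cite{CSS} decides normality but leaves primality as
a problem, with conjectures for $a_1=2$ and $a_1=3$. Recently, Kumar
\cite{Kumar} settled the case $a_1\mid a_2$. This proves those
conjectures except for the ideals $(p_2,p_{6k+5})$. He also proposed a
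classification of the regular sequences of three power sums in four
variables, correcting \cite[Conj.~4.5]{KM}, and verified it when one
exponent is $2$, $3$, $4$ or $5$ times another.

We solve these boundary problems for all $c \geq 2$. Put $g=\gcd(A)$
and $b_j=a_j/g$. We call $A$ \emph{odd} if every $b_j$ is odd. We call
$A$ \emph{resonant} if $b_c$ is not a non-negative integer combination
of the differences $b_c-b_j$. Our main results are the following.
\begin{enumerate}
\item For $n=2c-2$, the power sums fail to form a regular sequence
  exactly when $A$ is odd, or $A$ is resonant with $b_c=2c-1$
  (Theorem~\ref{regular}). The second condition says that the $b_j$ are
  the gaps of a symmetric numerical semigroup.
\item For $n=2c$, the ideal fails to be prime exactly when $A$ is odd,
  or $A$ is resonant with $b_c=2c+1$, or $A$ is resonant with $b_c=2c$
  and $g$ even (Theorem~\ref{prime}).
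\end{enumerate}
Taking $n=4$ confirms Kumar's classification and gives the complete
list of prime ideals $(p_a,p_b)$. We also decide when $I_{2c-1}(A)$ is
radical and when $R/I_{2c}(A)$ is normal (Theorem~\ref{radical normal}).

All of these results come from one description, valid for every $n$, of
the largest possible components of the singular locus. Its proof uses
the Galois group of a generic polynomial with prescribed exponents, a
tool applied to power sums by Dvornicich and Zannier \cite{DZ},
together with the theorem of Lam and Leung \cite{LL} on vanishing sums
of roots of unity.

\section{Power sums and numerical semigroups}

We write $X_n(A)\subseteq\AA^n$ for the scheme defined by $I_n(A)$. The
following result is contained in \cite[Thm.~2.3]{CSS}.

\begin{theorem}\label{css}
  Let $A$ be a set of $c\geq 1$ positive integers.
  \begin{enumerate}
  \item If $n\geq 2c-1$, then the $p_a$ with $a\in A$ form a regular
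    sequence.
  \item If $n\geq 2c$, then $I_n(A)$ is radical.
  \item If $n\geq 2c+1$, then $R/I_n(A)$ is a normal domain.
  \end{enumerate}
\end{theorem}

\subsection{Odd and resonant sets}

From now on $c\geq 2$. With $g$ and $b_j$ as in the introduction, we set
$$B:=\{b_1,\dots,b_c\},\qquad N:=b_c-b_1,\qquad
d:=\gcd(b_c-b_1,\dots,b_c-b_{c-1}).$$
The $b_j$ are congruent to one another modulo $d$. Since $\gcd(B)=1$,
they are coprime to $d$.

\begin{definition}
  Let $\Sigma$ be the set of non-negative integer combinations of
  $b_c-b_1,\dots,b_c-b_{c-1}$. A \emph{gap} is a positive integer
  outside $\Sigma$. Thus $A$ is \emph{resonant} when $b_c$ is a gap.
\end{definition}

The set $A$ is odd if and only if $d$ is even. If $d>1$, then $A$ is
resonant. If $A$ is resonant, then every $b_j$ is a gap, because
$b_c=b_j+(b_c-b_j)$.

The next lemma is a form of Clifford's theorem for semigroups.

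\begin{lemma}\label{count}
  Suppose $A$ is resonant. Then $N\geq 2c-2$, and so $b_c\geq 2c-1$.
  If $N=2c-2$ and $A$ is not odd, then $b_1=1$, $b_2=2$, $b_c=2c-1$,
  and $B$ is the set of all gaps; in particular, $c\geq 3$ and $d=1$.
\end{lemma}

\begin{proof}
  If $0\leq s\leq t$ and $s+t$ is a gap, then the reflection
  $x\mapsto s+t-x$ shows that $\Sigma$ contains at most half of the
  integers in $[s,t]$. Call a gap $m$ \emph{tight} if $\Sigma$ contains
  exactly half of the integers in $[0,m]$. In that case, for
  $0\leq x\leq m$, exactly one of $x$ and $m-x$ lies in $\Sigma$.

  Let $r$ be the remainder of $b_c$ modulo $N$. Since $N\in\Sigma$ and
  $b_c>N$ is a gap, both $r$ and $N+r$ are gaps, and $N+r\leq b_c$. The
  $c$ integers $b_c-b_j$ with $1\leq j\leq c$ lie in $\Sigma\cap[0,N]$.
  Splitting this interval at $r$, we obtain
  $$c\leq \#(\Sigma\cap[0,r])+\#(\Sigma\cap[r,N])
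  \leq \frac{r+1}{2}+\frac{N-r+1}{2}=\frac{N+2}{2}.$$
  This proves the inequality.

  Assume $N=2c-2$. Then $r$ is tight. Translating $\Sigma\cap[1,r]$ by
  $N$ gives $(r-1)/2$ further elements of $\Sigma$, so $N+r$ is tight
  too. Let $e\geq 2$ be the least positive element of $\Sigma$. If
  $e=2$, then $b_c$ is odd and all smaller odd positive integers are
  gaps. Hence all differences $b_c-b_j$ are even and $A$ is odd.

  Suppose then that $e\geq 3$, and let $m>e$ be a tight gap. The
  integers $m-1,\dots,m-e+1$ lie in $\Sigma$. Therefore so does every
  integer larger than $m$ that is not congruent to $m$ modulo $e$. A
  gap $m'>m$ would thus satisfy $m'\equiv m \pmod e$ and
  $$\#(\Sigma\cap[0,m'])\geq \frac{m+1}{2}+\frac{e-1}{e}(m'-m)
  >\frac{m'+1}{2},$$
  which is impossible. So $m$ is the largest gap. Taking $m=N+r$ shows
  that $b_c=N+r$ is the largest gap. As $r$ is tight but not the
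  largest gap, we have $r<e$. Then $\Sigma\cap[0,r]=\{0\}$ and $r=1$.
  Hence $b_c=2c-1$ and there are exactly $c$ gaps. They must be the
  elements of $B$, and they include $1$ and $2$.
\end{proof}

\begin{remark}\label{symmetric}
  A numerical semigroup with exactly $c$ gaps is called
  \emph{symmetric} if its largest gap is $2c-1$. It then contains
  $2c-1-b$ for each of its gaps $b$, so its set of gaps is resonant.
  Conversely, let $A$ be resonant with $b_c=2c-1$. Then $B$ is the set
  of gaps of a symmetric numerical semigroup. This semigroup is
  $\langle 2,2c+1\rangle$ if $A$ is odd, and otherwise it is $\Sigma$,
  by Lemma~\ref{count}.
\end{remark}

For $c\leq 4$, Table~\ref{tab:resonant} lists the sets $B$ which are not
odd and give exceptions in our two main theorems.

\begin{table}[htb]
  \centering
  $\begin{array}{|c|l|l|l|}
     \hline
     c & \multicolumn{1}{c|}{b_c=2c-1} & \multicolumn{1}{c|}{b_c=2c}
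       & \multicolumn{1}{c|}{b_c=2c+1}\\ \hline
     2 & \text{none} & \{1,4\} & \{2,5\}\\ \hline
     3 & \{1,2,5\} & \{1,2,6\}
       & \{1,2,7\},\ \{1,4,7\},\ \{2,3,7\},\ \{2,4,7\}\\ \hline
     4 & \{1,2,3,7\}, & \{1,2,3,8\},
       & \{1,2,3,9\},\ \{1,2,4,9\},\ \{1,2,5,9\},\\
       & \{1,2,4,7\} & \{1,2,5,8\}
       & \{1,3,4,9\},\ \{2,3,4,9\},\ \{2,3,5,9\}\\ \hline
   \end{array}$
   \bigskip
   \caption{Small resonant sets that are not odd}\label{tab:resonant}
\end{table}

\subsection{The generic polynomial}

Let $\lambda_1,\dots,\lambda_{c-1}$ be algebraically independent over
$\CC$, and define
$$H(T):=T^N+\sum_{j=1}^{c-1}\lambda_jT^{b_j-b_1}.$$
The constant term $\lambda_1$ occurs in no other coefficient, so the
roots of $H$ are distinct and nonzero. Let $s_m$ denote the sum of their
$m^{\rm th}$ powers. The following is a case of the Girard--Waring
formula, which is put to similar use in \cite{CKW,Kumar}.

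\begin{lemma}\label{newton}
  For $m\geq 1$, we have $s_m=0$ if and only if $m$ is a gap.
\end{lemma}

\begin{proof}
  Taking the logarithm of $T^NH(1/T)$ gives
  $$-\sum_{m\geq 1}\frac{s_m}{m}T^m
  =\log\bigg(1+\sum_{j=1}^{c-1}\lambda_jT^{b_c-b_j}\bigg).$$
  On the right, each non-constant monomial $\prod\lambda_j^{m_j}$
  appears with a nonzero coefficient, in degree $\sum m_j(b_c-b_j)$.
\end{proof}

Write $H(T)=K(T^d)$, where $K$ has degree $M:=N/d$. Let $u_1,\dots,u_M$
be the roots of $K$, and choose $t_k$ with $t_k^d=u_k$.

The Galois group of $K$ over $\CC(\lambda_1,\dots,\lambda_{c-1})$ is the
full symmetric group. For $c=2$ this is trivial, since $M=1$. For
$c\geq 3$, the exponents $(b_j-b_1)/d$ have greatest common divisor $1$.
The corresponding monomials therefore map the line birationally onto a
curve in $\mathbb{P}^{c-1}$, and $K$ describes its generic hyperplane
section. The monodromy group of the generic hyperplane section of an
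irreducible complex curve is the full symmetric group
\cite[Ch.~III, \S1]{ACGH}. See also \cite{DZ}.

\begin{lemma}\label{relations}
  Let $w_1,\dots,w_M\in\CC$ satisfy $\sum_k w_kt_k^{b_j}=0$ for
  $j=1,2,\dots,c$.
  \begin{enumerate}
  \item If $d=1$, then all $w_k$ are equal.
  \item If $d>1$, then all $w_k$ are zero.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) Apply the automorphism that exchanges $t_k$ and $t_l$ and fixes
  the other roots. Subtracting, we get
  $(w_k-w_l)(t_k^{b_j}-t_l^{b_j})=0$ for all $j$. Since $t_k\neq t_l$
  and $\gcd(B)=1$, the second factor is nonzero for some $j$.

  (2) We may assume $c\geq 3$, as otherwise $M=1$. Put $s:=(b_2-b_1)/d$,
  so that $0<s<M$ and $K(U)=\lambda_1+\lambda_2U^s+\dots+U^M$. Let
  $\kappa$ be an algebraic closure of
  $\CC(\lambda_2,\dots,\lambda_{c-1})$. We work in $\kappa((\epsilon))$,
  with $\delta:=\epsilon^d$ and $\lambda_1=\delta^s$. Modulo $\delta$,
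  $$\delta^{-s}K(\delta U)\equiv 1+\lambda_2U^s,\qquad
  K(U)\equiv U^s(\lambda_2+\dots+U^{M-s}).$$
  The polynomials $1+\lambda_2U^s$ and $\lambda_2+\dots+U^{M-s}$ have
  simple nonzero roots. By Hensel's lemma, $s$ of the $u_k$ are
  $\delta$ times a unit of $\kappa[[\delta]]$, and the others are units
  of $\kappa[[\delta]]$.

  Let $\zeta$ be a primitive $d^{\rm th}$ root of unity. The
  automorphism $\epsilon\mapsto\zeta\epsilon$ fixes the $\lambda_j$,
  multiplies $s$ of the $t_k$ by $\zeta$, and fixes the remaining
  $t_k$. Since the Galois group of $K$ is the full symmetric group,
  conjugation yields such an automorphism for every set $S$ of $s$
  indices. Applying it to the first relation and subtracting gives
  $$(\zeta^{b_1}-1)\sum_{k\in S}w_kt_k^{b_1}=0.$$
  Here $\zeta^{b_1}\neq 1$. Thus any $s$ of the $M$ elements
  $w_kt_k^{b_1}$ have sum zero. As $0<s<M$, these elements are all
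  equal, and hence all zero.
\end{proof}

\section{Singular points and regular sequences}

Up to rescaling its rows, the Jacobian matrix of our power sums is the
$c\times n$ matrix $J:=(x_i^{a_j-1})$. Let $D\subseteq\AA^n$ be the
scheme defined by the $c\times c$ minors of $J$. When the power sums
form a regular sequence, $D\cap X_n(A)$ is the singular locus of
$X_n(A)$.

\subsection{Critical pairs}

The dimension bound in the next lemma appears in the proof of
\cite[Thm.~2.3]{CSS}. What we need is the case of equality.

\begin{lemma}\label{generic point}
  Let $Z\subseteq D$ be an irreducible variety of dimension at least
  $c-1$, with function field $L$ and generic point
  $\xi=(\xi_1,\dots,\xi_n)\in L^n$. Then $\dim Z=c-1$, and the first
  $c-1$ rows of $J(\xi)$ are linearly independent. Moreover, there are
  algebraically independent $\lambda_1,\dots,\lambda_{c-1}\in L$ such
  that
  \begin{equation}\label{eq:roots}
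    \xi_i^{a_1-1}H(\xi_i^g)=0\quad\text{for } i=1,2,\dots,n.
  \end{equation}
\end{lemma}

\begin{proof}
  Let $k\leq c$ be least such that the first $k$ rows of $J(\xi)$ are
  dependent. Then all $\xi_i$ are roots of a polynomial
  $T^{a_k-1}+\sum_{j<k}\lambda_jT^{a_j-1}$ with $\lambda_j\in L$. So
  $L$ is algebraic over $\CC(\lambda_1,\dots,\lambda_{k-1})$, and
  $c-1\leq\dim Z\leq k-1$. All the assertions follow.
\end{proof}

\begin{definition}
  A \emph{critical component} is an irreducible component of
  $D\cap X_n(A)$ of dimension $c-1$. The pair $(A,n)$ is
  \emph{critical} if it has a critical component.
\end{definition}

Denote by $\Gamma(d)$ the set of non-negative integer combinations of
the primes dividing $d$. Lam and Leung \cite[Thm.~5.2]{LL} proved that
zero is a sum of $m$ roots of unity of order dividing $d$, with
repetitions allowed, precisely when $m\in\Gamma(d)$. We use this in the
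form given to it by Galetto, Geramita and Wehlau \cite[\S3.2]{GGW}, of
which we only need the coprime case.

\begin{lemma}\label{lam leung}
  Let $b$ be coprime to $d$. The equation
  $\zeta_1^b+\dots+\zeta_m^b=0$ has a solution with all $\zeta_i^d=1$
  if and only if $m\in\Gamma(d)$.
\end{lemma}

\begin{theorem}\label{critical}
  The pair $(A,n)$ is critical if and only if there is an integer
  $z\geq 0$, with $z=0$ in case $a_1=1$, such that one of the following
  holds:
  \begin{enumerate}
  \item $d>1$ and $n=z+m_1+\dots+m_{c-1}$ for some positive
    $m_k\in\Gamma(d)$;
  \item $d=1$, the set $A$ is resonant, and $n=z+\mu N$ for some
    positive integer $\mu$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $\xi$ be the generic point of a critical component, and let $z$
  be the number of its zero coordinates. By equation \eqref{eq:roots},
  $z=0$ if $a_1=1$. The same equation distributes the indices of the
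  nonzero coordinates into \emph{blocks}
  $$E_k:=\{i:\xi_i^{gd}=u_k\},\qquad k=1,2,\dots,M.$$
  Coordinates in the same block differ by constant factors, so at least
  $c-1$ blocks are non-empty. For $i\in E_k$, write
  $\xi_i^g=\zeta_it_k$ with $\zeta_i^d=1$. Since $b_j\equiv b_1\pmod d$,
  we have
  $$0=p_{a_j}(\xi)=\sum_{k=1}^M w_kt_k^{b_j},\qquad\text{where }
  w_k:=\sum_{i\in E_k}\zeta_i^{b_1}.$$

  If $d>1$, then every $w_k$ vanishes by Lemma~\ref{relations}. Hence
  $\#E_k\in\Gamma(d)$ by Lemma~\ref{lam leung}. Since $\Gamma(d)$ is
  closed under addition, we obtain (1). If $d=1$, then $w_k=\#E_k$, so
  all $N$ blocks have the same size $\mu\geq 1$ by
  Lemma~\ref{relations}. Then $\mu s_{b_c}=0$, and $A$ is resonant by
  Lemma~\ref{newton}. This gives (2).

  Conversely, assume (1). Set $z$ coordinates equal to zero, and divide
  the others into groups of sizes $m_1,\dots,m_{c-1}$. By
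  Lemma~\ref{lam leung}, we can choose $\theta_i$ with
  $\theta_i^{gd}=1$ so that $\sum\theta_i^{a_1}=0$ over each group. Put
  $x_i=\theta_i\tau_k$ for $i$ in the $k^{\rm th}$ group, where the
  $\tau_k$ are free parameters. Because
  $\theta_i^{a_j}=\theta_i^{a_1}$, this linear space of dimension $c-1$
  lies in $X_n(A)$, and the columns of $J$ in any one group are
  proportional on it. A zero coordinate occurs only if $a_1>1$, and it
  then gives a zero column. So the space also lies in $D$.

  Finally, assume (2). Form a point $\xi$ from $z$ zeros and $\mu$
  copies of a $g^{\rm th}$ root of each root of $H$. Its coordinates
  generate a field of transcendence degree $c-1$. It satisfies
  \eqref{eq:roots}, so it lies in $D$. Every $b_j$ is a gap, so it lies
  in $X_n(A)$ by Lemma~\ref{newton}.
\end{proof}

When $n\leq 2c$, the proof leaves few possibilities for $\xi$. We write
$\omega$ for a primitive cube root of unity.

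\begin{cor}\label{types}
  Suppose that $A$ is not odd and $n\leq 2c$. Let $\xi$ be the generic
  point of a critical component. Then one of the following holds:
  \begin{enumerate}
    \renewcommand\labelenumi{(\alph{enumi})}
  \item $c=2$, $3\mid d$, and the nonzero $\xi_i^g$ have the form
    $t,\omega t,\omega^2t$;
  \item $c=3$, $n=6$, $3\mid d$, and the $\xi_i^g$ have the form
    $t,\omega t,\omega^2t,t',\omega t',\omega^2t'$;
  \item $c\geq 3$, $d=1$, the set $A$ is resonant, and the nonzero
    $\xi_i^g$ are the $N$ roots of $H$, each taken once.
  \end{enumerate}
\end{cor}

\begin{proof}
  Suppose $d>1$. As $d$ is odd, each non-empty block has size $3$ or at
  least $5$, and size $3$ requires $3\mid d$. There are at least $c-1$
  such blocks and at most $2c$ coordinates. So $c\leq 3$, and there are
  exactly $c-1$ non-empty blocks, all of size $3$. Three roots of unity
  with sum zero are proportional to $1,\omega,\omega^2$. Since $b_1$ is
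  coprime to $d$, this applies to the $\zeta_i$ in a block as well as
  to the $\zeta_i^{b_1}$. We obtain (a) or (b).

  Suppose $d=1$. If $c=2$, then $1\in\Sigma$ and $A$ is not resonant.
  So $c\geq 3$, and Lemma~\ref{count} gives $2N\geq 4c-4>n$. Therefore
  $\mu=1$.
\end{proof}

\subsection{Regular sequences for $n=2c-2$}

\begin{theorem}\label{regular}
  Let $n=2c-2$. The sequence $p_{a_1},\dots,p_{a_c}$ fails to be
  regular if and only if
  \begin{enumerate}
  \item $A$ is odd, or
  \item $A$ is resonant and $b_c=2c-1$; equivalently, $B$ is the set of
    gaps of a symmetric numerical semigroup.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The sequence fails to be regular exactly when $X_n(A)$ has a
  component of dimension at least $c-1$. Such a component has
  codimension less than $c$, so $J$ has rank less than $c$ along it.
  By Lemma~\ref{generic point}, failure is therefore equivalent to
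  $(A,n)$ being critical.

  If $A$ is odd, then Theorem~\ref{critical}~(1) holds with $z=0$ and
  all $m_k=2$. Suppose $A$ is not odd. Cases (a) and (b) of
  Corollary~\ref{types} need more than $2c-2$ variables. In case (c),
  $A$ is resonant and $N\leq 2c-2$, so $b_c=2c-1$ by Lemma~\ref{count}.
  Conversely, if $A$ is resonant and $b_c=2c-1$, then Lemma~\ref{count}
  gives $d=1$ and $N=n$. Hence Theorem~\ref{critical}~(2) holds. The
  equivalence in (2) is Remark~\ref{symmetric}.
\end{proof}

The case $c=3$ answers the question posed in the introduction of
\cite{Kumar}.

\begin{cor}
  Three power sums of distinct degrees in four variables form a regular
  sequence if and only if the degrees do not all have the same $2$-adic
  valuation and are not of the form $m,2m,5m$.
\end{cor}

\begin{remark}
  The two cases of Theorem~\ref{regular} resemble the two non-trivial
  cases of equality in Clifford's theorem \cite[Ch.~III, \S1]{ACGH}.
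  Odd sets play the part of the multiples of a hyperelliptic pencil,
  and symmetric semigroups play the part of the canonical series.
\end{remark}

\subsection{Reduced and normal quotients}

\begin{theorem}\label{radical normal}
  The sets $A$ for which $I_{2c-1}(A)$ is not radical, and those for
  which $R/I_{2c}(A)$ is not normal, are exactly the ones given in
  Table~\ref{tab:singular}.
\end{theorem}

\begin{table}[htb]
  \centering
  \small
  \begin{tabular}{|l|l|l|}
    \hline
    \multicolumn{1}{|c|}{\bf Exponents}
    & \multicolumn{1}{c|}{\bf Not radical, $n=2c-1$}
    & \multicolumn{1}{c|}{\bf Not normal, $n=2c$}\\ \hline
    $A$ odd & $a_1>1$ or $3\mid d$ & always\\
    $d$ odd, $3\mid d$ & $c=2$ & $c=3$, or $c=2$ and $a_1>1$\\
    $d=1$, $A$ resonant & $N=n$, or $N<n$ and $a_1>1$
    & $N=n$, or $N<n$ and $a_1>1$\\
    all other $A$ & never & never\\ \hline
  \end{tabular}
  \bigskip
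  \caption{Failure of reducedness and normality}\label{tab:singular}
\end{table}

\begin{proof}
  By Theorem~\ref{css}, the two quotients are complete intersections of
  dimensions $c-1$ and $c$. By Serre's criteria
  \cite[Thm.~18.15]{Eisenbud}, each property fails exactly when the
  singular locus has dimension $c-1$, that is, when $(A,n)$ is
  critical.

  Let $A$ be odd. For $n=2c$, Theorem~\ref{critical}~(1) holds with
  $m_1=4$ and all other $m_k=2$. For $n=2c-1$, we need either $z=1$ and
  all $m_k=2$, or $z=0$ and one $m_k$ equal to $3$. This gives the first
  row. The other rows follow from Theorem~\ref{critical} and
  Corollary~\ref{types}.
\end{proof}

For $c=2$, the last column recovers \cite[Thm.~3.1]{CSS}.

\begin{remark}
  It is also shown in \cite[Thm.~2.3]{CSS} that $R/I_n(A)$ is factorial
  for $n\geq 2c+3$. If $n=2c+2$ and $(A,n)$ is not critical, then the
  singular locus has codimension at least $4$. Their argument, which
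  rests on \cite[Cor.~XI.3.14]{SGA2}, then still applies. In particular,
  all four bounds of \cite[Thm.~2.3]{CSS} drop by one when $A$ is not
  resonant. For factoriality we obtain only this sufficient condition.
\end{remark}

\section{Prime ideals for $n=2c$}

For $n=2c$, the ring $R/I_n(A)$ is a reduced complete intersection of
dimension $c$. Table~\ref{tab:singular} contains infinite families for
which it is not normal but turns out to be a domain, so Serre's
criterion does not suffice. We first construct the exceptions. We then
show that there are no others, starting with $g=1$.

We write $A':=A\setminus\{a_c\}$. By Theorem~\ref{css}, $I_n(A')$ is
prime whenever $n\geq 2c-1$. It agrees with $I_n(A)$ in all degrees less
than $a_c$.

\subsection{Ideals that are not prime}

\begin{prop}\label{not prime}
  Let $n=2c$. The ideal $I:=I_n(A)$ is not prime in each of the
  following cases:
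  \begin{enumerate}
  \item $A$ is odd;
  \item $A$ is resonant and $b_c=2c+1$;
  \item $A$ is resonant, $b_c=2c$, and $g$ is even.
  \end{enumerate}
\end{prop}

\begin{proof}
  We begin by observing that
  \begin{equation}\label{eq:not in}
    p_m\notin I\quad\text{if } 1\leq m<a_c \text{ and } m\notin A.
  \end{equation}
  Otherwise $p_m$ would lie in $I_n(A')$, whereas the $c$ power sums
  indexed by $A'\cup\{m\}$ form a regular sequence.

  (1) We argue as in \cite[Ex.~2.4]{CSS}. Choose $\theta$ with
  $\theta^g=-1$. The equations $x_{2i}=\theta x_{2i-1}$ define a linear
  space of dimension $c$ inside $X_n(A)$. It is an irreducible
  component. It is not the only one, because it is not stable under all
  permutations of the variables.

  (2) Consider the $c$ pairs $\{k,b_c-k\}$ with $1\leq k\leq c$. Since
  each $b_j$ is a gap and $b_c-b_j$ is not, the integers
  $b_1,\dots,b_{c-1}$ lie in distinct pairs. Let $\{k_1<k_2\}$ be the
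  remaining pair. If $k_1\in\Sigma$, then adjoining $k_2$ to $B$ leaves
  $\Sigma$ unchanged. If $k_1\notin\Sigma$, then adjoining $k_1$ to $B$
  adds the generator $k_2$ to $\Sigma$. In that case $b_c$ remains a
  gap, because $2k_2>b_c$ and $b_c-k_2\notin\Sigma$.

  Either way we have found $k<b_c$, outside $B$, such that
  $A\cup\{gk\}$ is resonant. This set has $c+1$ elements, and
  $b_c=2(c+1)-1$. By Theorem~\ref{regular}, $p_{gk}$ lies in a minimal
  prime of $I$. By \eqref{eq:not in}, it does not lie in $I$.

  (3) Put $q_k:=p_{gk}$. The expansion of an elementary symmetric
  polynomial in power sums \cite[Ch.~I, $(2.14')$]{Macdonald} expresses
  $(x_1\cdots x_n)^g$ as a linear combination of products
  $q_{\rho_1}q_{\rho_2}\cdots$, where $\rho$ runs over the partitions of
  $n$. The coefficient of $q_c^2$ is $1/(2c^2)$.

  Since $2c$ is a gap, so is $c$. Hence $c\notin B$, and the integers
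  $b_j$ and $2c-b_j$ with $j<c$ make up
  $\{1,\dots,2c-1\}\setminus\{c\}$. Modulo $I$, we may discard every
  $\rho$ with a part in $B$. In the remaining partitions, each part
  equals $c$ or lies in $\Sigma$. As neither $2c$ nor $c$ lies in
  $\Sigma$, only $\rho=(c,c)$ remains. With
  $h:=\sqrt2\,c\,(x_1\cdots x_n)^{g/2}$, we conclude that
  $$(q_c-h)(q_c+h)\in I.$$
  Multiplying $x_1$ by a primitive $g^{\rm th}$ root of unity preserves
  $I$ and exchanges the two factors. If either factor were in $I$, we
  would get $q_c\in I$, contrary to \eqref{eq:not in}.
\end{proof}

For $c=2$, cases (2) and (3) are the examples $(p_2,p_5)$ and
$(p_2,p_8)$ of \cite[Rem.~3.3]{CSS}, together with their multiples.

\subsection{Coprime exponents}

We need the local structure along a critical component. Let $n$ be
arbitrary, and let $\xi$ and $L$ be the generic point and function field
of a critical component. By Lemma~\ref{generic point}, $X_n(A')$ is
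smooth of codimension $c-1$ at $\xi$. Its local ring $\OO$ at $\xi$ is
therefore regular of dimension $n-2c+2$. Let $f\in\OO$ be the image of
$p_{a_c}$, and let $\fj\subset\OO$ be the ideal generated by $f$ and its
images under all $\CC$-derivations of $\OO$. Then $\OO/\fj$ is the local
ring of $D\cap X_n(A)$ at $\xi$.

\begin{lemma}\label{local}
  Assume $g=1$.
  \begin{enumerate}
  \item If no coordinate of $\xi$ is zero, then $\OO/\fj=L$.
  \item If $\xi_n$ is the only zero coordinate, then
    $\OO/\fj\cong L[x_n]/(x_n^{b_1-1})$. Under this isomorphism, $p_m$
    corresponds to $p_m(\xi)+x_n^m$ for all $m\geq 1$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Near $\xi$, some maximal minor of the first $c-1$ rows of $J$ is
  invertible. By Cramer's rule, $D$ is thus locally isomorphic to the
  subscheme of $\AA^n\times\AA^{c-1}$, with coordinates $(x,\lambda)$,
  given by
  $$x_i^{b_1-1}H(x_i)=0\quad\text{for } i=1,2,\dots,n.$$
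  If $\xi_i\neq 0$, then the $i^{\rm th}$ equation is locally
  equivalent to $H(x_i)=0$. Since $H$ has simple roots, these equations
  define a scheme that is \'etale over $\AA^{c-1}$ at the point in
  question, with local ring $L$. If $\xi_n=0$, then $H(x_n)$ is a unit
  and the last equation becomes $x_n^{b_1-1}=0$. So the local ring of
  $D$ at $\xi$ is $L$ in case (1) and $L[x_n]/(x_n^{b_1-1})$ in case
  (2), with $x_i\mapsto\xi_i$ whenever $\xi_i\neq 0$. Each $p_{b_j}$
  vanishes in this ring, because $p_{b_j}(\xi)=0$ and $b_j\geq b_1$.
  Hence it is also the local ring of $D\cap X_n(A)$.
\end{proof}

\begin{lemma}\label{branches}
  Assume $g=1$ and $n=2c$. Suppose that $f=f_1f_2$ with $f_1,f_2$
  coprime non-units of $\OO$. In case (1) of Lemma~\ref{local}, we have
  $\OO/(f_1,f_2)=L$. In case (2), $b_1$ is even and
  $\OO/(f_1,f_2)$ is the quotient $L[x_n]/(x_n^{b_1/2})$ of $\OO/\fj$.
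\end{lemma}

\begin{proof}
  The product rule gives $\fj\subseteq(f_1,f_2)$, which settles case
  (1). In case (2), let $e$ be the length of $\OO/(f_1,f_2)$. It is
  enough to show that $\OO/\fj$ has length $2e-1$.

  The ring $\OO$ has dimension $2$; let $\fm$ be its maximal ideal.
  Since $\OO/\fj$ has embedding dimension at most $1$, we have
  $\fj\not\subseteq\fm^2$. Hence $f\notin\fm^3$, and neither $f_i$ lies
  in $\fm^2$. Put $u:=f_1$. If $e=1$, then $\fm=(f_1,f_2)$, and
  differentiating $f=f_1f_2$ with respect to these two parameters gives
  $\fj=\fm$.

  If $e>1$, choose $v$ with $\fm=(u,v)$. Then $f_2=\alpha u+\beta v^e$
  with $\alpha,\beta$ units, so
  $$f=\alpha u^2+\beta uv^e.$$
  Extend $u,v$ to a system of \'etale coordinates. The derivative
  $\partial f/\partial u$ has the form $\alpha'u+\beta v^e$ with
  $\alpha'$ a unit. Thus $\OO/(\partial f/\partial u)$ is a discrete
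  valuation ring in which $v$ has order $1$ and $u$ has order $e$.
  There $\partial f/\partial v$ has order $2e-1$, while $f$ and its
  remaining partial derivatives have order at least $2e$.
\end{proof}

\begin{prop}\label{coprime}
  Let $n=2c$ and $g=1$. If $A$ is not odd and $I_n(A)$ is not prime,
  then $A$ is resonant and $b_c=2c+1$.
\end{prop}

\begin{proof}
  Put $Q:=R/I_n(A)$. Let $\fa_1$ be a minimal prime of $Q$, let $\fa_2$
  be the intersection of the other minimal primes, and set
  $\fb:=\fa_1+\fa_2$. These are proper homogeneous ideals. Since $Q$ is
  reduced, there is an exact sequence
  $$0\longrightarrow Q\longrightarrow Q/\fa_1\oplus Q/\fa_2
  \longrightarrow Q/\fb\longrightarrow 0.$$
  We use the depth argument behind Hartshorne's connectedness theorem
  \cite{Hartshorne}. At a prime of height at least $2$, the first term
  has depth at least $2$ and the second has depth at least $1$. Such a
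  prime is therefore not associated to $Q/\fb$. No minimal prime of $Q$
  contains $\fb$. So every associated prime $\fp$ of $Q/\fb$ has height
  $1$.

  The ring $Q_\fp$ is not a domain, so $\fp$ defines a critical
  component. In the notation above, $Q_\fp=\OO/(f)$. As $\OO$ is
  factorial, we can write $f=f_1f_2$, where $f_i$ generates
  $\fa_iQ_\fp$. Thus $(Q/\fb)_\fp=\OO/(f_1,f_2)$, and
  Lemma~\ref{branches} is available.

  We now look for a positive integer $k$ such that
  \begin{equation}\label{eq:k}
    k\notin B,\qquad 2k<b_c,\qquad p_k\in\fb.
  \end{equation}
  The last condition can be checked at the associated primes of
  $Q/\fb$. Their generic points $\xi$ all fall under the same case of
  Corollary~\ref{types} and have the same number $z$ of zero
  coordinates. We have $z=1$ in case (a) and $z=0$ in case (b). In case
  (c), Lemma~\ref{count} gives $z=2c-N\leq 2$. It also shows that $z=2$
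  would force $a_1=b_1=1$, which rules out zero coordinates. This
  leaves three possibilities.
  \begin{itemize}
  \item Suppose $z=1$. Then $b_1$ is even by Lemma~\ref{branches}, and
    we take $k:=b_1/2$. In case (a) we have $3\nmid k$. In case (c), $k$
    is a gap because $b_1$ is one. Either way $p_k(\xi)=0$, so $p_k$
    vanishes in $\OO/(f_1,f_2)$ by Lemmas~\ref{local} and
    \ref{branches}.
  \item In case (b), take $k\in\{1,2\}$ with $k\not\equiv b_1\pmod 3$.
    Then $k\notin B$ and $2k<7\leq b_3$. Moreover $p_k(\xi)=0$, which
    suffices because $\OO/(f_1,f_2)=L$.
  \item In case (c) with $z=0$, the set $A$ is resonant and $N=2c$. If
    $b_1=1$, then $b_c=2c+1$ and the proposition is proved. Otherwise
    take $k:=1$. This is a gap, so again $p_k(\xi)=0$ in
    $\OO/(f_1,f_2)=L$.
  \end{itemize}

  Given \eqref{eq:k}, choose forms $h_1,h_2\in R$ of degree $k$, with
  images in $\fa_1$ and $\fa_2$, such that $p_k=h_1+h_2$ in $Q$. Then
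  $h_1h_2\in I_n(A)$. Since $2k<b_c$, this product already lies in the
  prime ideal $I_n(A')$. Hence one of the $h_i$ is zero in $Q$, and
  $p_k$ lies in a minimal prime of $Q$.

  It follows that the $c+1$ power sums indexed by $B\cup\{k\}$ do not
  form a regular sequence in $2c$ variables. The set $B\cup\{k\}$ is not
  odd. By Theorem~\ref{regular}, it is resonant and its largest element
  $b_c$ equals $2c+1$. Its semigroup contains $\Sigma$, so $A$ is
  resonant as well.
\end{proof}

\subsection{Exponents with a common factor}

The map $x_i\mapsto x_i^g$ makes $X_n(A)$ a cover of $X_n(B)$. We study
this cover by Kummer theory, as Kumar \cite{Kumar} does for
$B=\{1,b\}$ and $n=4$.

\begin{prop}\label{kummer}
  Let $n=2c$. Suppose that $A$ is not odd and that $I_n(B)$ is prime.
  If $I_n(A)$ is not prime, then $A$ is resonant, $b_c=2c$, and $g$ is
  even.
\end{prop}

\begin{proof}
  Let $y_1,\dots,y_n$ be the coordinates on the variety $Y:=X_n(B)$,
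  and let $F$ be its function field. By symmetry, no $y_i$ is zero in
  $F$. The ring $R/I_n(A)$ is free over the coordinate ring of $Y$, so
  it embeds in
  $$F[x_1,\dots,x_n]/(x_1^g-y_1,\dots,x_n^g-y_n).$$
  This algebra is therefore not a field. By Kummer theory, the map
  $(\ZZ/g\ZZ)^n\to F^\times/(F^\times)^g$ given by the $y_i$ has a
  non-trivial kernel. Take an element of prime order $\ell$ in the
  kernel. We obtain $\ell\mid g$ and integers $v_1,\dots,v_n$, not all
  divisible by $\ell$, such that $y_1^{v_1}\cdots y_n^{v_n}$ is an
  $\ell^{\rm th}$ power in $F$. Hence
  \begin{equation}\label{eq:valuation}
    v_1\nu(y_1)+\dots+v_n\nu(y_n)\equiv 0\pmod\ell
  \end{equation}
  for every valuation $\nu\colon F^\times\to\ZZ$. The symmetric group
  acts on $F$, so \eqref{eq:valuation} also holds after any permutation
  of the $v_i$.

  First we rule out the case where $A$ is resonant and $b_c=2c-1$. Here
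  $c\geq 3$, $b_1=1$ and $b_2=2$ by Lemma~\ref{count}. With a new
  indeterminate $\lambda_0$, put
  $$P(T):=T^2H(T)+\lambda_0
  =\lambda_0+\lambda_1T^2+\lambda_2T^3+\dots+T^n.$$
  By Newton's identities, the roots of $P$ and the roots of $H$ have
  the same power sums in degrees less than $n$. So Lemma~\ref{newton}
  shows that the roots of $P$ form a point of $Y$. This point has
  transcendence degree $c$, hence it is the generic point. Thus $F$ is
  the splitting field of $P$.

  Set $\lambda_0=\epsilon^2$. Modulo $\epsilon$, we have
  $$\epsilon^{-2}P(\epsilon T)\equiv 1+\lambda_1T^2,\qquad
  P(T)\equiv T^2H(T).$$
  By Hensel's lemma, $P$ splits over $\kappa[[\epsilon]]$, where
  $\kappa$ is an algebraic closure of
  $\CC(\lambda_1,\dots,\lambda_{c-1})$. Two roots have order $1$ and the
  others have order $0$. Next set $\lambda_0=\epsilon^3$ and
  $\lambda_1=\epsilon\lambda_1'$, and use $\lambda_1'$ in place of
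  $\lambda_1$ to define $\kappa$. Now
  $$\epsilon^{-3}P(\epsilon T)\equiv 1+\lambda_1'T^2+\lambda_2T^3,\qquad
  P(T)\equiv T^3(\lambda_2+\dots+T^{n-3}).$$
  Again all nonzero roots of the reductions are simple, so $P$ splits.
  This time three roots have order $1$ and the others have order $0$.
  By \eqref{eq:valuation}, $\ell$ divides the sum of any two, and of any
  three, of the $v_i$. Then $\ell$ divides every $v_i$, a contradiction.

  Theorem~\ref{regular} now gives $\dim X_{n-2}(B)=c-2$. The section
  $y_n=0$ of $Y$ is the complete intersection $X_{n-1}(B)$, of dimension
  $c-1$. So none of its components lies in a coordinate hyperplane of
  $\AA^{n-1}$. Let $Z$ be a component and let $m$ be its multiplicity.
  If $m>1$, then $Z$ is a critical component for $(B,n-1)$. The
  corresponding ring $\OO$ is a discrete valuation ring in which $f$ has
  order $m$, so $\OO/\fj$ has length $m-1$. By Lemma~\ref{local}~(1), we
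  get $m=2$.

  Choose a prime divisor above $Z$ in the normalization of $Y$, and let
  $\nu$ be its valuation. Then $\nu(y_i)=0$ for $i<n$, and
  $1\leq\nu(y_n)\leq m$ by \cite[Ex.~1.2.3]{Fulton}. Since some $v_i$ is
  not divisible by $\ell$, equation \eqref{eq:valuation} forces
  $\ell=m=2$. Therefore $g$ is even, and every component of
  $X_{n-1}(B)$ is critical of multiplicity $2$.

  We apply Corollary~\ref{types} to $(B,2c-1)$; case (b) cannot occur.
  In case (a), the components are among the two lines spanned by
  $(1,\omega,\omega^2)$ and $(1,\omega^2,\omega)$. B\'ezout's theorem
  gives $b_1b_2\leq 4$. As $3\mid b_2-b_1$, we find $B=\{1,4\}$, which
  is resonant with $b_c=2c$.

  In case (c), $A$ is resonant and $N=2c-1$. Since $1$ is a gap, $p_1$
  vanishes on every component. The multiplicities are $2$ and there are
  no embedded components, so $p_1^2\in I_{n-1}(B)$. Because $2<b_c$,
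  the square $p_1^2$ lies in the prime ideal
  $I_{n-1}(B\setminus\{b_c\})$, and hence so does $p_1$. This is only
  possible if $b_1=1$. Therefore $b_c=2c$.
\end{proof}

Putting the three propositions of this section together, we arrive at
the classification.

\begin{theorem}\label{prime}
  Let $c\geq 2$ and $n=2c$. The ideal $(p_{a_1},\dots,p_{a_c})$ fails
  to be prime if and only if
  \begin{enumerate}
  \item $A$ is odd, or
  \item $A$ is resonant and $b_c=2c+1$, or
  \item $A$ is resonant, $b_c=2c$, and $g$ is even.
  \end{enumerate}
\end{theorem}

\begin{proof}
  One direction is Proposition~\ref{not prime}. For the other, suppose
  that none of the conditions holds. Being odd or resonant depends only
  on $B$, so $I_n(B)$ is prime by Proposition~\ref{coprime}. Then
  $I_n(A)$ is prime by Proposition~\ref{kummer}.
\end{proof}

\begin{cor}
  Let $a<b$ be positive integers. The ideal $(p_a,p_b)$ of
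  $\CC[x_1,x_2,x_3,x_4]$ is prime if and only if $a$ and $b$ have
  different $2$-adic valuations and $(a,b)$ is not of the form
  $(2m,5m)$ or $(2m,8m)$.
\end{cor}

In particular, $(p_2,p_{6k+5})$ is prime for every $k\geq 1$. This is
the case of the conjectures in \cite[Rem.~3.3]{CSS} that was left open
in \cite{Kumar}.

\end{document}
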